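\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\TD}{\mathcal{TD}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mainthm}[thm]{Main Theorem}

\begin{document}

\title[Sharp Takens-type reconstruction theorems]{Sharp Takens-type reconstruction theorems of one-sided dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Takens' theorem, one-sided dynamical systems, trajectory-embedding, 0-dimensional maps, dimension of products, periodic points, polyhedra, absolute retracts}
\subjclass[2020]{Primary 37C45; Secondary 37M10, 54F45, 54C55}

\maketitle

{\bf Abstract.} Let $T:X\to X$ be a map with 0-dimensional fibers on a compact metric space of dimension $d<\infty$. We prove that $N$ consecutive values of a generic observable determine the state at the last observation if and only if $N>\dim(X\times X)$ and, for every $p$, the points of period at most $p$ form a set of dimension less than $p/2$. In that case they determine $T^d(x)$ as well. This gives the exact number of delays in Kato's reconstruction theorem, under weaker hypotheses and with a stronger conclusion.

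We also extend Kato's theorem for generic pairs of a map and an observable to all compact polyhedra, all compact topological manifolds and all compact ANRs of dimension at most two. In each dimension $d\ge3$ it fails for some compact absolute retract, even if infinitely many observations are allowed.

\section{Introduction}

All spaces below are separable and metrizable, maps are continuous, and a {\it compactum} is a nonempty compact metric space. We write $\N=\{0,1,2,\dots\}$. A property is {\it generic} if it holds on a dense $G_\delta$-set.

Let $T:X\to X$ be a map of a compactum and $f:X\to\R$ an observable. For $S\subset\N$ put $I^S_{T,f}=(fT^j)_{j\in S}:X\to\R^S$. The reconstruction problem asks how much of the orbit of $x$ can be read from $I^S_{T,f}(x)$. Takens showed that on a compact smooth $d$-manifold, generically, the observations at the times $0,\dots,2d$ determine $x$ if $T$ is a diffeomorphism \cite{Tak81}, and determine $T^{2d}(x)$ if $T$ is an endomorphism \cite{Tak02}. For homeomorphisms there is a purely topological version. Let $P_p(T)$ be the set of periodic points of period at most $p$, and $P(T)=\bigcup_pP_p(T)$.

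\begin{thm}{\rm (Gutman \cite{Gut16}, Gutman--Qiao--Szab\'o \cite{GQS18})}
Let $T$ be a homeomorphism of a $d$-dimensional compactum, with $\dim P_p(T)<p/2$ for $1\le p\le 2d$. Then $I_{T,f}^{\{0,\dots,2d\}}$ is an embedding for generic $f$.
\end{thm}

Gutman, Levin and Meyerovitch \cite{GLM} extended this to group actions. Recent work of Meyerovitch \cite{Mey26} and Shi \cite{Shi26} gives sharp bounds for embedding invertible systems in shifts by infinitely many observations.

For non-invertible maps the results closest to ours are due to Kato. He calls $I^S_{T,f}$ a {\it trajectory-embedding} if it distinguishes any two points whose iterates differ at all times in $S$. A map is {\it 0-dimensional} if its fibers have dimension at most $0$. It is {\it doubly 0-dimensional} if, in addition, it sends 0-dimensional closed sets to 0-dimensional sets. The class 0-$\mathcal{DCR}$ consists of the compacta $X$ for which the doubly 0-dimensional maps, and also the maps with 0-dimensional chain recurrent set, are dense in $C(X,X)$.

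\begin{thm}{\rm (Kato \cite[Main Theorem 5.4]{Kat20})}\label{kato}
If $X\in 0$-$\mathcal{DCR}$ and $\dim X=d$, then for a generic pair $(T,f)$ the map $I^S_{T,f}$ is a trajectory-embedding for every $S\subset\N$ with $|S|=2d+1$.
\end{thm}

The same conclusion holds for generic $f$ when $T$ is a fixed doubly 0-dimensional map with $\dim P(T)\le0$ \cite{Kat21}.

The main results of the present paper are Main Theorem \ref{main} and Theorems \ref{td} and \ref{AR}.

Main Theorem \ref{main} gives necessary and sufficient conditions for generic reconstruction of an arbitrary 0-dimensional map. The word ``doubly'' can be deleted from Kato's hypotheses. The exact number of delays is $\dim(X\times X)+1$, which may be $2d$. For consecutive delays, the periodic point condition of Theorem 1.1 is necessary for every system and, with that many delays, is sufficient without invertibility. The state recovered is $T^d(x)$ rather than $T^{2d}(x)$, and on manifolds this exponent is optimal.

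Theorem \ref{td} proves the conclusion of Theorem \ref{kato} on spaces where 0-dimensional maps need not be dense. It covers all polyhedra, topological manifolds, locally connected curves and 2-dimensional ANRs, and their finite products. It rests on a criterion valid for all compacta (Theorem \ref{crit}).

One would hope for the same conclusion on every finite-dimensional compact ANR. Theorem \ref{AR} disproves this in each dimension $d\ge3$, and Theorem \ref{anr} identifies the obstruction. Likewise, 1-dimensional fibers cannot be allowed in Main Theorem \ref{main} (Proposition \ref{fib}). For maps that are not 0-dimensional, our criterion determines the least number of delays only up to a factor of about two.

\section{Definitions and notations}

The metric of $X$ is denoted by $\rho$. Function spaces carry the uniform metric, and $\R^n$ the maximum norm. We put $\dim\emptyset=-1$ and $I_{T,f}=I^\N_{T,f}$, and we write $I^S_f$ and $P_p$ when $T$ is fixed. The sets $P_p$ are compact and invariant, and $T$ is injective on $P(T)$. For finite $S$ with $s=\max S$, the map $I^S_f$ is a trajectory-embedding exactly when $I_f^S(x)=I_f^S(y)$ implies $T^sx=T^sy$.

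Points $x,y$ are {\it trajectory-separated} if $T^jx\ne T^jy$ for all $j\in\N$. Otherwise their orbits are {\it eventually equivalent}. Following \cite[Definition 3.3]{Kat20}, $X$ is a {\it reconstruction space} if, for generic $(T,f)$, the factor map $I_{T,f}$ onto its image in the shift $\R^\N$ preserves topological entropy and induces a bijection of eventual equivalence classes of orbits. Both properties hold whenever some $I_{T,f}^{\{0,\dots,k\}}$ is a trajectory-embedding \cite[Proposition 4.1]{Kat20}.

\begin{defn}
Let $N\ge1$. A map $T:X\to X$ has property $(R_N)$ if, for generic $f$, the map $I^S_{T,f}$ is a trajectory-embedding for all $S\subset\N$ with $|S|=N$. The space $X$ has property $(R_N)$ if the same is true for a generic pair $(T,f)$.
\end{defn}

For $\alpha>0$ and finite $S$, let $E(\alpha;S)$ be the set of pairs $(T,f)$ such that $I^S_{T,f}(x)\neq I^S_{T,f}(y)$ whenever $\rho(T^jx,T^jy)\ge\alpha$ for all $j\in S$. Its complement is the projection of a closed set along the compact factor $X\times X$, so $E(\alpha;S)$ is open. In the same way, for $t\in\N$, the set
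$$F(S,t)=\{(T,f)\mid I^S_{T,f}(x)=I^S_{T,f}(y)\ \Longrightarrow\ T^tx=T^ty\}$$
is a $G_\delta$-set. By the Kuratowski--Ulam theorem, $X$ has $(R_N)$ if and only if a generic $T$ has $(R_N)$.

If $X$ has $(R_N)$, then $E(\alpha;S)$ is open and dense for $|S|=N$, and $X$ is a reconstruction space. Moreover, generically, trajectory-separated points have at most $N-1$ equal observations. Thus $(R_{2d+1})$ implies all three assertions of \cite[Main Theorem 5.4]{Kat20}.

\begin{lem}\label{per0}
If a map $T$ of a compactum has $(R_N)$, then $\dim P(T)\le0$.
\end{lem}

\begin{proof}
Otherwise some $P_p$ has positive dimension and so contains two disjoint nondegenerate continua. Choose $f_0$ taking the values $1$ and $-1$ on each of them. Every $f$ with $\|f-f_0\|<1$ has a zero on each. If $S$ consists of $N$ multiples of $p!$, then $I^S_f$ identifies these two distinct periodic points, a contradiction.
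\end{proof}

We use freely the countable closed sum theorem and the product inequality \cite{Eng95}. We also use Hurewicz's theorem that $\dim A\le\dim B$ if there is a 0-dimensional map $A\to B$ of compacta. In particular, iterates of a 0-dimensional map are 0-dimensional. By Tietze's theorem, a small change of a real function on a closed set extends to an equally small change on the whole space. We need four more facts about finite-dimensional compacta $A,B$.

\smallskip\noindent
(D1) Every map $A\to\R^n$ can be approximated by maps into polyhedra of dimension at most $\dim A$ in $\R^n$. If $\dim A\ge n\ge1$, some map $h:A\to\R^n$ has a {\it stable zero}: every map close enough to $h$ has a zero \cite[Chapters V, VI]{HW41}.

\smallskip\noindent
(D2) $\dim(A\times A)$ equals $2\dim A$ or $2\dim A-1$, and it equals $2$ if $\dim A=1$ (see \cite{Dra01}). Hence $\dim(A\times A)>\dim A$ if $\dim A\ge1$.

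\smallskip\noindent
(D3) If $\dim(A\times A)<n$, the pairs of maps with disjoint images are dense in $C(A,\R^n)^2$. This is general position for $n>2\dim A$. For $n=2\dim A$ it is due to Spie\.z and to Dranishnikov, Repov\v s and \v S\v cepin \cite{Spi90a,Spi90b,DRS91}.

\smallskip\noindent
(D4) If the pairs of maps with disjoint images are dense in $C(A,\R^n)\times C(B,\R^n)$, then $\dim(A\times B)<n$ (Dranishnikov--West \cite{DW92}).

\smallskip\noindent
See \cite{Lev18} for an account of (D3) and (D4).

\section{General position for 0-dimensional maps}

In this section $T:X\to X$ is a 0-dimensional map of a compactum with $\dim X=d<\infty$. The following form of a classical partition of unity argument replaces the inverse of $T$.

\begin{lem}\label{pull}
Let $g:A\to B$ be a 0-dimensional map of compacta, $u_0\in C(A,\R^n)$ and $\epsilon>0$. There are $u\in C(A,\R^n)$ and a finite set $\Phi\subset C(B,\R^n)$ such that $\|u-u_0\|<\epsilon$ and, for every $a\in A$, we have $u(a)=\phi(g(a))$ for some $\phi\in\Phi$.
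\end{lem}

\begin{proof}
Each fiber of $g$ is covered by finitely many disjoint open sets on which $u_0$ oscillates by less than $\epsilon$. Since $g$ is closed, we obtain a finite open cover $\{W_i\}$ of $B$ and locally constant maps $c_i:g^{-1}(W_i)\to\R^n$, each with finitely many values, that are $\epsilon$-close to $u_0$. Let $\{\lambda_i\}$ be a partition of unity with supports in the sets $W_i$, and put $u=\sum_i(\lambda_i g)\,c_i$. Take for $\Phi$ the set of all maps $\sum_i\lambda_iv_i$, where $v_i$ is $0$ or a value of $c_i$.
\end{proof}

For $x,y\in X$, consider the vectors $\ell_j=\delta_{T^jx}-\delta_{T^jy}$ in the real vector space with basis $\{\delta_z\}_{z\in X}$. Let $r_S(x,y)$ be the dimension of the span of $\{\ell_j\}_{j\in S}$. It is the number of independent linear conditions that the equation $I_f^S(x)=I_f^S(y)$ imposes on $f$.

\begin{lem}\label{rank}
Let $S$ be finite, $s=\max S$, and suppose that $r_S(x,y)<|S|$.\\
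$(1)$ If $T^sx\ne T^sy$, then $T^sx$ and $T^sy$ are both periodic.\\
$(2)$ If $S=\{0,\dots,s\}$ and $I^S_f(x)=I^S_f(y)$, then $I_{T,f}(x)=I_{T,f}(y)$.
\end{lem}

\begin{proof}
(1) Take a nontrivial linear relation among the $\ell_j$, $j\in S$, and let $j$ be the least index occurring in it. The points $x'=T^jx$ and $y'=T^jy$ are distinct, so each must be cancelled by a later term. Thus $x'\in\{T^ax',T^ay'\}$ and $y'\in\{T^bx',T^by'\}$ for some $a,b\ge1$. In each of the four cases both points are periodic.

(2) Some $\ell_k$ with $k\le s$ lies in the span of its predecessors. The linear map $\delta_z\mapsto\delta_{Tz}$ sends $\ell_j$ to $\ell_{j+1}$, so this span contains every $\ell_j$.
\end{proof}

The next proposition is the key step. Its decomposition of $X\times X$ by coincidence patterns follows \cite{GLM}, where the maps are injective.

\begin{prop}\label{gp}
Let $S\subset\N$ be finite and nonempty, let $m,n\ge\max S$, and let $Y_1,Y_2\subset X$ be compacta. For generic $f$ we have $I^S_f(x)\ne I^S_f(y)$ for all pairs $(x,y)$ satisfying one of the following conditions:\\
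$(a)$ $T^mx=T^ny\in Y_1$ and $\dim Y_1<r_S(x,y)$;\\
$(b)$ $T^mx\in Y_1$, $T^ny\in Y_2$ and $\dim Y_1+\dim Y_2<r_S(x,y)$;\\
$(c)$ the $2|S|$ points $T^jx,T^jy$ $(j\in S)$ are distinct, and $\dim(X\times X)<|S|$.
\end{prop}

\begin{proof}
We treat the three conditions separately, taking $Y_1=Y_2=X$ for (c). Fix the {\it pattern} of $(x,y)$, that is, the equivalence relation recording which of the points $T^jx,T^jy$ $(j\in S)$ coincide. Let $V$ be its set of classes. For a pair $z=(x,y)$ with this pattern, let $\pi_v(z)$ be the point belonging to $v\in V$. The pattern determines $r=r_S(x,y)$ and a linear map $\Lambda:\R^V\to\R^S$ of rank $r$ with
$$I^S_f(x)-I^S_f(y)=\Lambda\big((f\pi_v(z))_{v\in V}\big).$$

The pairs with this pattern that satisfy the chosen condition form a locally closed set. It is a countable union of compacta $Z$ for which the sets $X_v=\pi_v(Z)$, $v\in V$, are pairwise disjoint. Fix such a $Z$. The functions $f$ for which $I^S_f$ distinguishes every pair in $Z$ form an open set, and it suffices to show that this set is dense.

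For each $v$ choose one expression of $\pi_v(z)$, either as $T^jx$ or as $T^jy$, with $j\in S$. Put $g_v=T^{m-j}|X_v$ in the first case and $g_v=T^{n-j}|X_v$ in the second. For (b) and (c), let $V_1$ and $V_2$ consist of the classes of the first and the second kind, and put $w_1(z)=T^mx$, $w_2(z)=T^ny$. For (a), put $V_1=V$, $V_2=\emptyset$ and $w_1(z)=T^mx$, replace $Y_2$ by a point, and let $w_2$ be constant. In all cases, for $v\in V_i$, the map $g_v:X_v\to Y_i$ is 0-dimensional and $g_v\pi_v=w_i$.

In $\mathcal C=C(Y_1,\R^{V_1})\times C(Y_2,\R^{V_2})$ consider the open set
$$\mathcal G=\{(h_1,h_2)\mid 0\notin\Lambda(h_1(Y_1)\times h_2(Y_2))\}.$$
We claim that it is dense. For (c) this is (D3). For (a) and (b), by (D1) we may assume that $h_1(Y_1)\times h_2(Y_2)$ lies in a polyhedron of dimension less than $r$. The image of this polyhedron is nowhere dense in $\Lambda(\R^V)$, so an arbitrarily small translation moves $(h_1,h_2)$ into $\mathcal G$.

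Now let $f_0\in C(X,\R)$. Lemma \ref{pull}, applied to $g_v$ and $f_0|X_v$, gives an approximation $u_v$ and a finite set $\Phi_v\subset C(Y_i,\R)$, where $v\in V_i$. Regard $\Phi=\prod_v\Phi_v$ as a finite subset of $\mathcal C$. The set $\bigcap_{\phi\in\Phi}(\mathcal G-\phi)$ is dense, so it contains an arbitrarily small element $\psi=(\psi_v)_{v\in V}$. Put $f=u_v+\psi_vg_v$ on $X_v$, and extend $f$ to a function on $X$ close to $f_0$. For every $z\in Z$ there is $\phi\in\Phi$ such that
$$f\pi_v(z)=(\phi_v+\psi_v)(w_i(z))\qquad(v\in V_i,\ i=1,2).$$
Since $\phi+\psi\in\mathcal G$, we get $I^S_f(x)\ne I^S_f(y)$.
\end{proof}

The same approximation also works in the opposite direction.

\begin{prop}\label{conv}
Let $S\subset\N$ be finite and nonempty, and let $A,B\subset X$ be compacta such that the $2|S|$ sets $T^jA,T^jB$ $(j\in S)$ are pairwise disjoint. If
$$\mathcal U=\{f\in C(X,\R)\mid I^S_f(A)\cap I^S_f(B)=\emptyset\}$$
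is dense, then $\dim(A\times B)<|S|$.
\end{prop}

\begin{proof}
Let $s=\max S$, and take any maps $A\to\R^S$ and $B\to\R^S$. Lemma \ref{pull}, applied to $T^s|A$ and $T^s|B$, gives approximations $u$ and $v$, with finite sets $\Phi,\Psi\subset C(X,\R^S)$. For $(\phi,\psi)\in\Phi\times\Psi$ choose $f_{\phi\psi}\in C(X,\R)$ equal to $\phi_jT^{s-j}$ on $T^jA$ and to $\psi_jT^{s-j}$ on $T^jB$, for all $j\in S$. Its delay map equals $\phi T^s$ on $A$ and $\psi T^s$ on $B$.

Since $\mathcal U$ is open and dense, there is an arbitrarily small $f$ with $f+f_{\phi\psi}\in\mathcal U$ for all $(\phi,\psi)$. Given $a\in A$ and $b\in B$, choose $\phi,\psi$ with $u(a)=\phi T^s(a)$ and $v(b)=\psi T^s(b)$. Then
$$u(a)+I^S_f(a)=I^S_{f+f_{\phi\psi}}(a)\neq I^S_{f+f_{\phi\psi}}(b)=v(b)+I^S_f(b).$$
So $u+I^S_f|A$ and $v+I^S_f|B$ have disjoint images, and (D4) applies.
\end{proof}

\section{Reconstruction theorem for 0-dimensional maps}

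\begin{mainthm}\label{main}
Let $X$ be a compactum with $\dim X=d<\infty$, let $T:X\to X$ be a 0-dimensional map, and let $N\ge1$.\vspace{1mm}\\
$(1)$ {\rm (Consecutive delays)} $I_{T,f}^{\{0,\dots,N-1\}}$ is a trajectory-embedding for generic $f$ if and only if
$$N>\dim(X\times X)\quad\text{and}\quad\dim P_p(T)<p/2\ \text{ for all }p\ge1.$$
$(2)$ {\rm (Arbitrary delays)} $T$ has $(R_N)$ if and only if
$$N>\dim(X\times X)\quad\text{and}\quad\dim P(T)\le0.$$
$(3)$ {\rm (The state recovered)} A generic $f$ has the following property. If $N>d$, $S=\{s_0<\dots<s_{N-1}\}$ and $I^S_{T,f}$ is a trajectory-embedding, then $I^S_{T,f}(x)=I^S_{T,f}(y)$ implies $T^{s_d}x=T^{s_d}y$.\vspace{1mm}

In particular, under the conditions in $(1)$, for generic $f$ there is a map $\pi$ on the image of $I_{T,f}^{\{0,\dots,N-1\}}$ with $\pi\circ I_{T,f}^{\{0,\dots,N-1\}}=T^d$.
\end{mainthm}

\begin{proof}
Call $f$ {\it regular} if it satisfies the conclusion of Proposition \ref{gp} for all $S,m,n$ and all nonempty $Y_1,Y_2\in\{X,P_1,P_2,\dots\}$. There are countably many choices, so a generic $f$ is regular. Below, (a), (b) and (c) refer to that proposition.

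\smallskip
{\it Sufficiency in $(1)$ and $(2)$.} By (D2), $d<N$ and $2d\le N$. Let $f$ be regular. Let $S=\{0,\dots,N-1\}$ in case (1), and let $S$ be any $N$-element set in case (2). Put $s=\max S$ and suppose that $T^sx\ne T^sy$. We must show that $I^S_f(x)\ne I^S_f(y)$.

Assume first that $r_S(x,y)=N$. If the $2N$ points $T^jx,T^jy$ are distinct, use (c). If $T^ix=T^jy$ for some $i,j\in S$, use (a) with $Y_1=X$, $m=i+s$ and $n=j+s$. Otherwise, by symmetry, $T^ix=T^jx$ for some $i<j$ in $S$. Then $T^sx\in P_p$ with $p=j-i$. In case (1) we have $p\le N-1$, and so
$$\dim P_p+d<\tfrac{N-1}2+\tfrac N2<N.$$
In case (2) we have $\dim P_p+d\le d<N$. Hence (b) applies with $Y_1=P_p$ and $Y_2=X$.

Assume next that $r_S(x,y)<N$. By Lemma \ref{rank}(1), $x'=T^sx$ and $y'=T^sy$ are distinct periodic points, say of least periods $p\ge q$. In case (2), $\dim P_p+\dim P_q=0<r_S(x,y)$, and (b) applies.

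In case (1), by Lemma \ref{rank}(2), it suffices to distinguish $x'$ and $y'$ by $I_f^{S'}$, where $S'=\{0,\dots,p-1\}$. If their orbits are different, then
$$r_{S'}(x',y')=p>\dim P_p+\dim P_q,$$
and (b) applies. If they lie on the same orbit, the vectors $\delta_{T^jx'}-\delta_{T^jy'}$, $j\in S'$, involve all $p$ points of that orbit. So must any basis chosen among them, and each vector involves two points. Hence $r_{S'}(x',y')\ge p/2>\dim P_p$, and (a) applies with $Y_1=P_p$.

\smallskip
{\it Proof of $(3)$.} Let $f$ be regular and $I^S_f(x)=I^S_f(y)$. Then $T^sx=T^sy$ for $s=s_{N-1}$. Suppose that $T^{s_d}x\neq T^{s_d}y$, and put $S'=\{s_0,\dots,s_d\}$. Distinct periodic points never merge, so Lemma \ref{rank}(1) gives $r_{S'}(x,y)=d+1$. By (a), with $Y_1=X$ and $m=n=s$, we get $I_f^{S'}(x)\ne I_f^{S'}(y)$, a contradiction. The map $\pi$ in the last assertion is continuous because $X$ is compact.

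\smallskip
{\it Necessity of the periodic point condition in $(1)$.} Suppose that $I_f^{\{0,\dots,N-1\}}$ is a trajectory-embedding for a dense set of $f$. For each such $f$, the map $I_{T,f}$ is injective on $P(T)$.

Let $p$ be the least integer with $k=\dim P_p\ge p/2$, if there is one. With $P_0=\emptyset$ we have $\dim P_{p-1}<k$. The sum theorem gives a compactum $A\subset P_p\setminus P_{p-1}$ such that $\dim A=k$ and $A,TA,\dots,T^{p-1}A$ are pairwise disjoint.

Suppose that $p=2q$. By (D1) there is $h=(h_0,\dots,h_{q-1}):A\to\R^q$ with a stable zero. Choose $f_0$ with $f_0T^j=h_j$ and $f_0T^{j+q}=0$ on $A$ for $0\le j<q$. For every $f$ near $f_0$, the map $(fT^j-fT^{j+q})_{j<q}$ has a zero $x\in A$. Then $I_{T,f}$ identifies the distinct periodic points $x$ and $T^qx$, a contradiction.

Suppose that $p$ is odd. Then (D2) gives $\dim(A\times A)\ge2k-1\ge p$. The diagonal of $A\times A$ has smaller dimension than $A\times A$. So, by the sum theorem, there are disjoint compacta $A_1,A_2\subset A$ with $\dim(A_1\times A_2)\ge p$. But $I_f^{\{0,\dots,p-1\}}$ is injective on $A$ for a dense set of $f$. This contradicts Proposition \ref{conv}.

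\smallskip
{\it Necessity of $N>\dim(X\times X)$ in $(1)$.} Suppose that $N\le\dim(X\times X)$, so that $d\ge1$. Adding delays preserves trajectory-embeddings, so we may assume that $N=\dim(X\times X)$. Then $d<N$ and $d\le(N+1)/2$.

Let $C$ be the closed set of pairs $(x,y)$ for which the $2N$ points $T^jx,T^jy$, $0\le j<N$, are not all distinct. We show that $\dim C<N$. On the set $\{(x,y)\mid T^ix=T^jy\}$, the map $(x,y)\mapsto T^ix$ is 0-dimensional, so this set has dimension at most $d<N$. For $i<j<N$, the set $\{x\mid T^ix=T^jx\}$ lies in $T^{-i}(P_{N-1})$. By the previous step its dimension is at most $(N-2)/2$, so its product with $X$ has dimension at most $(N-2)/2+d<N$. The same holds with $x$ and $y$ interchanged. Thus $\dim C<N$.

The complement of $C$ is a countable union of products $A\times B$ of compacta for which the sets $T^jA,T^jB$, $0\le j<N$, are pairwise disjoint. One of these products has dimension $N$. This contradicts Proposition \ref{conv}.

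Finally, necessity in (2) follows from (1) and Lemma \ref{per0}.
\end{proof}

\noindent
Remark 1. The periodic point condition is automatic for $p>2d$. Boltyanskii constructed a compactum $B$ with $\dim B=2$ and $\dim(B\times B)=3$ (see \cite{Dra01}). On $B\times C$, with $C$ the Cantor set, every 0-dimensional map without periodic points therefore needs exactly four delays. Even for homeomorphisms, Theorem 1.1 gives five.

\begin{cor}\label{dcr}
Let $\dim X=d<\infty$, and suppose that a generic $T\in C(X,X)$ is 0-dimensional and has $\dim P(T)\le0$. This holds for every $X\in0$-$\mathcal{DCR}$. Then $X$ has $(R_N)$ if and only if $N>\dim(X\times X)$. For such $N$, a generic pair $(T,f)$ belongs to $F(S,s_d)$ for every $S=\{s_0<\dots<s_{N-1}\}$.
\end{cor}

\begin{proof}
For $X\in0$-$\mathcal{DCR}$ the hypothesis follows from \cite[Remark 2]{Kat20}, since periodic points are chain recurrent. The sets $F(S,t)$ are $G_\delta$-sets, so Main Theorem \ref{main} and the Kuratowski--Ulam theorem give the conclusions.
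\end{proof}

\begin{prop}\label{opt}
Suppose that a compactum $X$ has an open subset homeomorphic to $\R^d$, $d\ge1$. Then neither $F(\{0,\dots,2d-1\},2d-1)$ nor $\bigcup_SF(S,d-1)$ is dense.
\end{prop}

\begin{proof}
Identify the open set with $\R^d$, numbering the coordinates from $0$. Let $Q=[-2,2]^d$, and choose pairwise disjoint cubes $a_j+Q$, $b_j+Q$ for $0\le j\le 2d$. Choose $T_0:X\to\R^d\subset X$ with
$$T_0(a_j+u)=a_{j+1}+u,\qquad T_0(b_j+u)=b_{j+1}+u\qquad(u\in Q,\ j<2d).$$
Choose $f_0$ with $f_0(a_j+u)=f_0(b_{j+d}+u)=u_j$ and $f_0(b_j+u)=f_0(a_{j+d}+u)=0$ for $j<d$. Put $x=a_0+u$ and $y=b_0+v$, where $u,v\in[-1,1]^d$.

For $(T,f)$ near $(T_0,f_0)$, the map $(u,v)\mapsto(fT^jx-fT^jy)_{j<2d}$ is close to $(u,-v)$. It has a zero by Brouwer's theorem, while $T^{2d-1}x\ne T^{2d-1}y$. This proves the first assertion.

For the second, require instead that $T_0(b_{d-1}+u)=a_d+u$. Then the map
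$$(u,v)\mapsto\big((fT^jx-fT^jy)_{j<d},\ T^dx-T^dy\big)$$
is close to $(u,u-v)$, so it has a zero. At that zero, $I_{T,f}(x)=I_{T,f}(y)$ and $T^{d-1}x\ne T^{d-1}y$.
\end{proof}

\section{The trajectory-separation property}

From now on $T$ need not be 0-dimensional. A closed set $H\subset X$ is an {\it $\eta$-separator} if $X\setminus H$ is a finite disjoint union of open sets of diameter at most $\eta$. Let $\mathcal S(\eta,n)$ be the set of maps $T:X\to X$ for which there is an $\eta$-separator $H$ such that
$$|\{j\in\N\mid T^jx\in H\}|\le n\qquad\text{for all }x\in X.$$
This is Kato's trajectory-separation property \cite[Definition 2.1]{Kat20}, with infinite time horizon and with $n$ in place of $\dim X$. Part (1) below is his argument. Part (2) shows that the property is also necessary.

\begin{thm}\label{crit}
Let $X$ be any compactum.\\
$(1)$ If $\mathcal S(\eta,n)$ is dense for all $\eta>0$, then $X$ has $(R_{2n+1})$. If $T\in\mathcal S(\eta,n)$ for all $\eta>0$, then $T$ has $(R_{2n+1})$.\\
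$(2)$ If $T$ has $(R_N)$, then $T\in\mathcal S(\eta,N)$ for all $\eta>0$. If $X$ has $(R_N)$, then $\mathcal S(\eta,N)$ is dense for all $\eta>0$.
\end{thm}

\begin{proof}
(1) Let $|S|=2n+1$, $\alpha,\epsilon>0$ and $f_0\in C(X,\R)$. Take $\eta<\alpha$ such that $f_0$ oscillates by less than $\epsilon$ on sets of diameter at most $\eta$. Let $T\in\mathcal S(\eta,n)$, with separator $H$. By compactness, $H$ has an open neighborhood $G$ which every orbit visits at no more than $n$ of the times in $S$.

The set $X\setminus G$ is a finite disjoint union of compacta of diameter at most $\eta$. Choose $f$ with $\|f-f_0\|<\epsilon$ that takes distinct constant values on these compacta. For any $x,y$ there is $j\in S$ with $T^jx,T^jy\notin G$. If $\rho(T^jx,T^jy)\ge\alpha$, then $fT^jx\ne fT^jy$. Hence $(T,f)\in E(\alpha;S)$. Both assertions follow from Baire's theorem.

(2) It suffices to prove the first assertion. Cover $X$ by open balls of radius $\eta/8$ with centers $x_1,\dots,x_m$. If each $f_i$ is $\eta/8$-close to $\rho(\cdot,x_i)-\eta/4$, the sets $\{f_i<0\}$ cover $X$ and have diameter at most $\eta$. Splitting the complement according to the signs of the $f_i$, we see that $H=\bigcup_if_i^{-1}(0)$ is an $\eta$-separator. We show that a generic tuple $(f_1,\dots,f_m)$ works. By Lemma \ref{per0} and (D1), generically $H\cap P(T)=\emptyset$.

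Fix times $j_0<\dots<j_N$, indices $i_0,\dots,i_N$, and a compactum $A$ such that the sets $T^{j_l}A$ are pairwise disjoint. The tuples for which the functions $f_{i_l}T^{j_l}$, $0\le l\le N$, have no common zero on $A$ form an open set. We claim that it is dense.

Given a tuple, choose a function equal to $f_{i_l}$ on $T^{j_l}A$ for each $l$. Approximate it by $f$ such that $I^S_f$ is a trajectory-embedding for $S=\{j_0,\dots,j_{N-1}\}$. Then $T^{j_N}$ maps $\{x\in A\mid I^S_f(x)=0\}$ to at most one point. After adding a small constant to $f$ on $T^{j_N}A$ only, we may assume that $f$ is nonzero at that point. Now replace $f_{i_l}$ by $f$ on $T^{j_l}A$ for each $l$, and extend these small changes. This proves the claim.

The set of $x$ for which the points $T^{j_l}x$ are distinct is a countable union of such sets $A$. So, generically, no orbit contains $N+1$ distinct points of $H$. Since $H$ contains no periodic point, no orbit visits a point of $H$ twice.
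\end{proof}

\section{The class $\TD$}

By a {\it complex} we mean a finite complex of convex polytopes, called its cells. The $k$-skeleton of a complex or cell is indicated by the superscript $(k)$.

\begin{defn}
A finite-dimensional compactum $X$ is tamely dominated, written $X\in\TD$, if for every $\epsilon>0$ there are a complex $K$ and maps $a:X\to|K|$, $b:|K|\to X$ such that every cell $\sigma$ satisfies
$$\diam\big(a^{-1}(\sigma)\cup b(\sigma)\big)<\epsilon\quad\text{and}\quad\dim b(\sigma)\le\dim\sigma.$$
\end{defn}

Maps respecting a filtration by skeleta were used in \cite{KOU16} to control chain recurrent sets. We use them to bound the number of visits to a separator.

\begin{thm}\label{td}
If $X\in\TD$ and $\dim X=d$, then $X$ has $(R_{2d+1})$. In particular, $X$ is a reconstruction space.
\end{thm}

\begin{proof}
By Theorem \ref{crit}, it suffices to approximate a given $T_0\in C(X,X)$ within $\epsilon$ by a member of $\mathcal S(\eta,d)$. Take $K,a,b$ for $\epsilon$. Put $Y_k=b(|K^{(k)}|)$ for $k<d$, and $Y_d=X$. These compacta increase with $k$, and $\dim Y_k\le k$.

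By the decomposition and enlargement theorems \cite[\S1.5]{Eng95}, there are 0-dimensional $F_\sigma$-sets $F_k\subset Y_k$ with $\dim(Y_k\setminus F_k)\le k-1$. Their union $F$ is 0-dimensional. So $X$ has a finite cover by open sets of diameter less than $\eta$ whose boundaries miss $F$. The union $H$ of these boundaries is an $\eta$-separator, and
$$\dim(H\cap Y_k)\le k-1\qquad(0\le k\le d).$$
Put $Z_k=Y_k\cup(H\cap Y_{k+1})$ for $k<d$, and $Z_d=X$. These compacta also increase, and $\dim Z_k\le k$.

Let $c=aT_0$. We construct $c':X\to|K|$ such that
$$c'(Z_k\cap c^{-1}(\sigma))\subset\sigma^{(k)}\qquad\text{for all $k\le d$ and all cells $\sigma$}.$$
Proceed by induction on $k$, starting with $Z_{-1}=\emptyset$, and for fixed $k$ by induction on $\dim\sigma$. When we reach $Z_k\cap c^{-1}(\sigma)$, the map is already defined on its closed subset
$$(Z_{k-1}\cap c^{-1}(\sigma))\cup(Z_k\cap c^{-1}(\partial\sigma)),$$
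with values in $\sigma^{(k)}$. This polyhedron is $(k-1)$-connected and $\dim Z_k\le k$, so the map extends.

Put $T=bc'$. If $c(x)\in\sigma$, then $T_0x\in a^{-1}(\sigma)$ and $Tx\in b(\sigma)$. Hence $T$ is $\epsilon$-close to $T_0$. Moreover $T(Z_k)\subset Y_k$, so
$$T(Y_k)\subset Y_k,\qquad T(H\cap Y_{k+1})\subset Y_k,\qquad H\cap Y_0=\emptyset.$$
The level $\min\{k\mid x\in Y_k\}$ therefore never increases along an orbit, and it drops after every visit to $H$. Thus every orbit visits $H$ at most $d$ times.
\end{proof}

For ANRs we use the following condition, a variant of Borsuk's condition $(\Delta)$ \cite[Chapter VII]{Bor67}:

\smallskip\noindent
$(*)$ for every $k\ge1$, the maps $\phi:[0,1]^k\to X$ with $\dim\phi([0,1]^k)\le k$ are dense in $C([0,1]^k,X)$.

\smallskip
Recall that, for a compact ANR $X$ and compacta $A\subset Q$, the restriction map $C(Q,X)\to C(A,X)$ is continuous and open \cite[Chapter V]{Bor67}. So generic properties of maps on $A$ pull back to generic properties of maps on $Q$. Also, the maps $A\to X$ with image of dimension at most $k$ form a $G_\delta$-set.

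\begin{prop}\label{ex}
The class $\TD$ is closed under finite products and finite disjoint unions. It contains the following finite-dimensional compacta:\\
$(1)$ those admitting an $\epsilon$-retraction onto a polyhedron for every $\epsilon>0$, in particular all polyhedra;\\
$(2)$ all ANRs satisfying $(*)$, in particular all topological manifolds;\\
$(3)$ all $LC^{d-1}$ spaces of dimension $d\le2$, in particular all locally connected curves and all ANRs of dimension at most $2$.
\end{prop}

\begin{proof}
For products and disjoint unions, take products and disjoint unions of the complexes and maps.

(1) Let $a$ be the retraction, $b$ the inclusion, and $K$ a fine triangulation.

(2) For a compact ANR there are a simplicial complex $K$ and maps $a,b$ with $ba$ arbitrarily close to the identity. After subdivision, the diameter condition holds for $b$ and for all nearby maps. By $(*)$ and the remarks above, a generic map $|K|\to X$ satisfies the dimension condition on every simplex.

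Now let $M$ be a compact manifold, possibly with boundary, and let $\phi_0:[0,1]^k\to M$. Cover the cube by finitely many compacta $A_i$, each mapped by $\phi_0$ into a chart $O_i$ homeomorphic to a Euclidean space or half-space. By (D1), a generic map $A_i\to O_i$ has image of dimension at most $k$. Hence a generic map near $\phi_0$ has image of dimension at most $k$. So $M$ satisfies $(*)$.

(3) Let $K$ be the nerve of a sufficiently fine finite open cover in which each point lies in at most $d+1$ members. Let $a$ be a canonical map. Let $b$ send each vertex into the corresponding member of the cover. By uniform local path connectedness, $b$ extends to each edge as a constant map or as a homeomorphism onto a small arc. If $d=2$, the property $LC^1$ gives extensions with small images over the triangles. These images have dimension at most $\dim X=2$.
\end{proof}

\noindent
Remark 2. The Menger manifolds, the Sierpi\'nski carpet and gasket, and the dendrites treated in \cite[Section 6]{Kat20} all fall under (1). Many polyhedra lie outside 0-$\mathcal{DCR}$. For example, on $S^2\vee S^1$, a map sending a 2-cell into an open arc of $S^1$ away from the base point is not a limit of 0-dimensional maps. By Theorem \ref{td} and Proposition \ref{opt}, the least $N$ for which a $d$-dimensional polyhedron has $(R_N)$ is $2d+1$.

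\begin{cor}
Let $M$ be a compact topological manifold of dimension $d\ge1$. For generic $(T,f)$, the observations $f(x),fT(x),\dots,fT^{2d}(x)$ determine $T^d(x)$. Neither the number $2d+1$ of observations nor the exponent $d$ can be lowered.
\end{cor}

\begin{proof}
By Theorem \ref{td}, Proposition \ref{ex} and Lemma \ref{per0}, a generic $T$ has $\dim P(T)\le0$. By a classical theorem of Hurewicz, a generic map from a compactum of dimension at most $d$ into $\R^d$, or into a half-space, is 0-dimensional (see \cite[\S45]{Kur68}). The chart argument in the last proof then shows that a generic $T:M\to M$ is 0-dimensional. Apply Corollary \ref{dcr} and Proposition \ref{opt}.
\end{proof}

\section{Systems and spaces that cannot be reconstructed}

We first show that the hypothesis on fibers in Main Theorem \ref{main} cannot be relaxed by even one dimension.

\begin{prop}\label{fib}
There are a 1-dimensional compactum $X$, a surjection $T:X\to X$ without periodic points, and a nonempty open set of observables $f$ for which $I_{T,f}$ identifies two trajectory-separated points.
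\end{prop}

\begin{proof}
Let $C$ be the Cantor set, $\phi:C\to[0,1]$ a surjection, and $\tau$ a homeomorphism of $C$ without periodic points. On $X=[0,1]\times C^\N\times C$ put
$$T(t,(c_0,c_1,\dots),z)=(\phi(c_0),(c_1,c_2,\dots),\tau z).$$
Let $f$ be at distance less than $1/2$ from the first coordinate, and let $W=f^{-1}(1/2)$. Every fiber of $T$ contains a segment $[0,1]\times\{(c,z)\}$, and this segment meets $W$. Hence $T(W)=X$.

Fix $z\in C$. Pull back a point with last coordinate $\tau^nz$ through $W$, $n$ times, and let $n\to\infty$. By compactness, we obtain a point with last coordinate $z$ whose whole orbit lies in $W$. Different values of $z$ give trajectory-separated points with the same observations.
\end{proof}

For generic pairs we need a similar mechanism that survives perturbations of $T$.

\begin{lem}\label{regen}
Let $D,K$ be disjoint compacta in $X$. Suppose that $T(D)\supset K$, and that for all $a,a'\in D$ there is $z\in K$ with $Tz=a$ and $f(z)=f(a')$. Then $I_{T,f}$ identifies two trajectory-separated points.
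\end{lem}

\begin{proof}
Put $L=(D\times K)\cup(K\times D)$ and $W=\{(x,y)\in L\mid f(x)=f(y)\}$. Given $(a,z)\in D\times K$, choose $a'\in D$ with $Ta'=z$. Then choose $z'\in K$ with $Tz'=a$ and $f(z')=f(a')$. The pair $(z',a')$ lies in $W$ and is mapped to $(a,z)$. By symmetry, $(T\times T)(W)\supset L\supset W$, and $W\neq\emptyset$. By compactness, some orbit of $T\times T$ stays in $W$. Since $W$ misses the diagonal, the lemma follows.
\end{proof}

If the hypotheses of Lemma \ref{regen} hold on a nonempty open set of pairs $(T,f)$, then $X$ is not a reconstruction space, and it has $(R_N)$ for no $N$. The space in the next proof is of the type introduced by Borsuk to exhibit the singularity of Peano \cite[Chapter VI]{Bor67}.

\begin{thm}\label{AR}
For every $d\ge3$ there is a $d$-dimensional compact absolute retract that is not a reconstruction space.
\end{thm}

\begin{proof}
Let $B$ be the closed unit disk in the complex plane, $J=[-1/2,1/2]\subset B$, and $K=[-2,2]^d$. Take a surjection $p:J\to K$, and let $X=B\cup_pK$, with natural map $q:B\to X$. By Borsuk's theorem on adjunction spaces \cite[Theorem V.9.1]{Bor67}, $X$ is a compact absolute retract. The open set $X\setminus K$ is homeomorphic to $B\setminus J$, so $\dim X=d$.

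We claim that every map $q':B\to X$ sufficiently close to $q$ satisfies $q'(B)\supset K$. If $q'$ is close to $q$, the loops $q'|\partial B$ and $q|\partial B$ are homotopic in $X\setminus K$. Given $z\in K$, choose $t\in p^{-1}(z)$, and define $u:X\setminus\{z\}\to S^1$ by
$$u=1\ \text{ on }K\setminus\{z\},\qquad u(q(w))=\Big(\frac{w-t}{|w-t|}\Big)^2\ \text{ for }w\in B\setminus p^{-1}(z).$$
The two formulas agree over $J$, so $u$ is well defined and continuous. It has degree $2$ on $q|\partial B$, and hence on $q'|\partial B$. Therefore $z\in q'(B)$, which proves the claim.

Choose an open disk $O\subset X\setminus K$ and identify it with $\R^2$. Let $D=[-1,1]^2\subset O$, and let $\kappa:D\to B$ be a homeomorphism. Since $X$ is an absolute retract, there is $T_0:X\to X$ with $T_0=q\kappa$ on $D$ and $T_0(z)=(z_1,z_2)\in O$ for $z\in K$. Choose $f_0$ with $f_0=0$ on $D$ and $f_0(z)=z_3$ on $K$.

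Let $(T,f)$ be close to $(T_0,f_0)$. By the claim, $T(D)\supset K$, and clearly $f(D)\subset[-1,1]$. The map $(T,f):K\to O\times\R=\R^3$ is at distance less than $1$ from the coordinate projection. By Brouwer's theorem its image contains $D\times[-1,1]$. So Lemma \ref{regen} applies.
\end{proof}

If adjoining polyhedra is allowed, condition $(*)$ is exactly what is needed.

\begin{thm}\label{anr}
For a finite-dimensional compact ANR $X$ the following are equivalent:\\
$(1)$ $X$ satisfies $(*)$;\\
$(2)$ $X\in\TD$;\\
$(3)$ for every compact polyhedron $P$, the space $X\sqcup P$ has $(R_{2n+1})$, where $n=\dim(X\sqcup P)$;\\
$(4)$ $X\sqcup[0,1]^k$ is a reconstruction space for every $k\ge1$.
\end{thm}

\begin{proof}
Proposition \ref{ex} and Theorem \ref{td} give $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$.

Suppose that $(*)$ fails for $k$, and put $D=[-1,1]^k\subset D'=[-2,2]^k$. There is a nonempty open set $\mathcal U\subset C(D,X)$ all of whose members have image of dimension greater than $k$. Let $\{h_i\}$ be a countable dense subset of $C(X,\R^{k+1})$. Let $\mathcal F_i$ be the set of $\phi\in C(D,X)$ such that every $h\in C(X,\R^{k+1})$ with $\|h-h_i\|\le3$ has a zero on $\phi(D)$. Each $\mathcal F_i$ is closed.

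These sets cover $\mathcal U$. Indeed, for $\phi\in\mathcal U$, take a map $\phi(D)\to\R^{k+1}$ with a stable zero by (D1), extend it over $X$, multiply it by a large constant, and approximate it by some $h_i$. By Baire's theorem, some $\mathcal F_i$ has an interior point $\phi_0$. Write $h_i=(\psi,\theta):X\to\R^k\times\R$.

Let $r:\R^k\to D'$ truncate each coordinate to $[-2,2]$. On $X\sqcup D'$, let $T_0$ equal $r\psi$ on $X$, and on $D'$ let it be an extension of $\phi_0$ with values in $X$. Let $f_0=\theta$ on $X$ and $f_0=0$ on $D'$. Every $(T,f)$ close to $(T_0,f_0)$ satisfies
$$T(X)\subset D',\quad T|D\in\mathcal F_i,\quad \|T|X-r\psi\|<1,\quad\|f-f_0\|<1.$$
Put $K=T(D)\subset X$. For $a,a'\in D$, the map
$$h=(\psi-r\psi+T-a,\ f-f(a')):X\to\R^{k+1}$$
is within $2$ of $h_i$, so it has a zero $z\in K$.

If some coordinate had $\psi_l(z)>2$, then $(Tz)_l>1\ge a_l$, and the $l$-th coordinate of $h(z)$ would be positive. The case $\psi_l(z)<-2$ is excluded in the same way. Thus $\psi(z)=r\psi(z)$, and so $Tz=a$ and $f(z)=f(a')$. By Lemma \ref{regen}, $X\sqcup D'$ is not a reconstruction space.
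\end{proof}

Theorem \ref{anr} does not decide which ANRs violating $(*)$ are themselves reconstruction spaces. We leave this question open.

\section{Application: prediction of time series}

To forecast a time series one needs only its future values, not the underlying state. Bara\'nski, Gutman and \'Spiewak \cite{BGS24} studied this weaker property for Lipschitz systems and Lipschitz observables, without assumptions on periodic points. Section 3 yields a counterpart for continuous observables and covering dimension.

\begin{cor}
Let $T$ be any 0-dimensional map of a compactum $X$ with $\dim X=d<\infty$. For generic $f$ there is a map $G:\R^{2d+1}\to\R$ such that
$$fT^{j+2d+1}(x)=G\big(fT^j(x),\dots,fT^{j+2d}(x)\big)\qquad(x\in X,\ j\in\N).$$
\end{cor}

\begin{proof}
Let $S=\{0,\dots,2d\}$, and let $f$ satisfy Proposition \ref{gp}(b) with $Y_1=Y_2=X$ and $m=n=2d$. If $I^S_f(x)=I^S_f(y)$, then $r_S(x,y)\le2d$. By Lemma \ref{rank}(2), $I_{T,f}(x)=I_{T,f}(y)$. So $fT^{2d+1}$ factors through $I^S_f$, and the resulting function on $I^S_f(X)$ is continuous by compactness. Extend it to $\R^{2d+1}$.
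\end{proof}

Thus, for 0-dimensional maps, large sets of periodic points can prevent recovery of the state, but they do not prevent prediction of a generic time series. Proposition \ref{fib} and Theorem \ref{AR} show that for other maps recovery of the state can fail robustly, however long the series is.

\end{document}
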